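\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.25cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}

\title{Packing a Large Square by Congruent Rectangles with Bounded Waste}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $1\times\alpha$ rectangles can pack every large square with wasted area $O(1)$ if and only if $\alpha$ is badly approximable. For almost every $\alpha$, the least waste in a square of sidelength $x$ is $O((\log x)^{1+\varepsilon})$. The same construction solves the pallet loading problem up to an additive constant, by an explicit formula, whenever the box and the pallet have bounded aspect ratios.
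\end{abstract}

\maketitle

Fix $\alpha\ge1$ and call a $1\times\alpha$ rectangle a \emph{tile}. Place non-overlapping tiles, at any angles, inside a square $S(x)$ of sidelength $x$, and write $W_\alpha(x)$ for the smallest area that can be left over. A grid of tiles gives $W_\alpha(x)=O(x)$. The problem is to find out how much better one can do.

The case $\alpha=1$ goes back to Erd\H{o}s and Graham \cite{EG}, who used slightly tilted stacks of squares to obtain $W_1(x)=O(x^{7/11})$. The exponent was lowered by Montgomery, by Chung and Graham \cite{CG09}, and by Wang, Dong and Li \cite{WDL}. The bound $O(x^{3/5})$ was announced in \cite{CG20} with a faulty proof (see \cite{AB}), and was established by McClenagan \cite{McC} and independently by Bui \cite{Bui}. Roth and Vaughan \cite{RV} proved that $W_1(x)\gg\sqrt x$ when $x$ is half an odd integer, so for squares a power of $x$ cannot be avoided.

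We show that most rectangles behave very differently, and we determine exactly which ones have bounded waste. Recall that a number is \emph{badly approximable} if it is irrational and its continued fraction has bounded partial quotients. Examples are $\sqrt2$ and the golden ratio.

\begin{theorem}\label{thm-main}
Let $\alpha\ge1$ and $\varepsilon>0$, and let $x\to\infty$.
\begin{enumerate}[(i)]
\item $W_\alpha(x)$ is bounded if and only if $\alpha$ is badly approximable.
\item For almost every $\alpha$, we have $W_\alpha(x)=O_{\alpha,\varepsilon}((\log x)^{1+\varepsilon})$ and $W_\alpha(x)\ne o(\sqrt{\log x})$.
\item If $\alpha$ is algebraic and irrational, then $W_\alpha(x)=O_{\alpha,\varepsilon}(x^\varepsilon)$.
\end{enumerate}
\end{theorem}

The lower bounds allow arbitrary angles. Our packings, on the other hand, are \emph{parallel}: the sides of every tile are parallel to those of the container. For such packings we can say much more. Let $N_\alpha(x,y)$ be the largest number of tiles in a parallel packing of an $x\times y$ rectangle. Computing this number is the \emph{pallet loading problem}, which is not even known to lie in NP \cite{TOPP}. Barnes \cite{Barnes} solved it for a fixed rational $\alpha$ when the container is sufficiently large in terms of $\alpha$. The version with guillotine cuts can be solved in polynomial time \cite{TTS,Ars}. For the general problem there are exact computations for about a hundred tiles \cite{MD} and many upper bounds (see \cite{LA}). As far as we know, no efficiently computable bound had been proved to be within a constant of the optimum.

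For $x\ge\alpha$ and $0\le\rho\le1$, let $\ell_x(\rho)$ be the largest $\ell$ for which $(\rho\ell,(1-\rho)\ell)$ lies in the polygon
\[
\operatorname{conv}\{(j\alpha,i): i,j\in\Z_{\ge0},\ i+j\alpha\le x\}.
\]

\begin{theorem}\label{thm-pallet}
Suppose that $1\le\alpha\le M$, that $x,y\ge\alpha$, and that $1/M\le x/y\le M$. Then
\[
N_\alpha(x,y)=\frac1\alpha\max_{0\le\rho\le1}\ell_x(\rho)\,\ell_y(1-\rho)+O_M(1).
\]
\end{theorem}

The error term does not depend on the arithmetic of $\alpha$. We will see that the maximum is attained in the direction of a vertex of one of the two polygons. For rational data these vertices can be listed in time polynomial in the number of digits \cite{Harvey}. Hence, for each $M$, the pallet loading problem can be solved in polynomial time up to a bounded number of tiles.

We do not improve the known exponents for $\alpha=1$, and we do not close the gap between the two bounds in Theorem \ref{thm-main}(ii).

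The proofs go as follows. In Section \ref{s-stacks} we interlock stacks that contain tiles of both orientations. These take the place of the tilted stacks used for squares. The first packing algorithm, in Section \ref{s-first}, combines stacks of two different widths and gives the upper bounds in Theorem \ref{thm-main}. The second, in Section \ref{s-second}, handles containers at whose scale $\alpha$ is very close to a rational number. We prove Theorem \ref{thm-pallet} in Section \ref{s-pallet}. In Section \ref{s-main} we treat tilted tiles and prove Theorem \ref{thm-main}.

\subsection*{Notation}
Throughout, $1\le\alpha\le M$. The constants implied by $O(\cdot)$, $\ll$, $\gg$ and $\asymp$, and all named constants, depend only on $M$ unless we say otherwise. We write $\N=\{0,1,2,\dots\}$, and $\{z\}$ is the fractional part of $z$.

The partial quotients of $\alpha$ are $a_k$, its convergents are $p_k/q_k$, and $e_k=|q_k\alpha-p_k|$. We use the following standard facts \cite{Khinchin}. Consecutive numerators are coprime, and so are consecutive denominators. Also $q_k\le p_k\le2Mq_k$, and $1/(2q_{k+1})\le e_k\le1/q_{k+1}$, except that $e_k=0$ for the last convergent of a rational number. All packings before Section \ref{s-main} are parallel.

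\section{Packing a Strip Using Interlocking Stacks}\label{s-stacks}

\subsection*{Setup}
A tile is \emph{flat} if it has width $\alpha$ and height $1$, and \emph{upright} if it has width $1$ and height $\alpha$. (When $\alpha=1$ these are just two labels.) A \emph{row type} is a pair consisting of a total width of flat tiles, in $\alpha\N$, and a total width of upright tiles, in $\N$. A \emph{column type} is a pair consisting of a total height of flat tiles, in $\N$, and a total height of upright tiles, in $\alpha\N$. The \emph{length} of a type is the sum of its two entries.

\begin{lemma}\label{lem-types}
Let $p/q$ be a convergent of $\alpha$.
\begin{enumerate}[(a)]
\item For every real $z$, any $q$ consecutive integers include an $n$ with $\{z-n\alpha\}\le2/q$.
\item Let $2Mq\le\tau\le y$, and designate one of the two entries of a type. There is a type with length in $[y-2/q,y]$ whose designated entry lies in $(\tau-2Mq,\tau]$.
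\end{enumerate}
\end{lemma}

\begin{proof}
For $q$ consecutive values of $n$, the numbers $z-np/q$ are equally spaced modulo $1$, while the numbers $n(\alpha-p/q)$ lie in an interval of length $1/q$. This gives (a). For (b), use the entries $n\alpha$ and $\lfloor y-n\alpha\rfloor$, with $n$ chosen by (a) for $z=y$. If the designated entry is $n\alpha$, take $n\alpha\in(\tau-q\alpha,\tau]$. Otherwise take $n\alpha\in[y-\tau,y-\tau+q\alpha)$.
\end{proof}

Fix a convergent $p/q$ and put $e=|q\alpha-p|$. A \emph{shelf} consists of either $p$ upright tiles or $q$ flat tiles placed side by side. The two kinds of shelf have widths
\[
u=\min(p,q\alpha)\quad\text{and}\quad v=\max(p,q\alpha)=u+e,
\]
and $q\le u\le v\le2Mq$. We call these shelves, and the tiles in them, \emph{narrow} and \emph{wide} respectively, breaking a tie arbitrarily. When working with shelves we list the wide entry of a type first. A \emph{stack} of column type $(K,L)$ is a collection of wide shelves of total height $K$ and narrow shelves of total height $L$. Its area is $u(K+L)+eK$.

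Placed side by side, $n$ stacks need width $nv$. We save width by putting the wide part of each stack next to narrow parts of its neighbours. Suppose that we have stacks of types $(K_m,L_m)$ for $1\le m\le n$, a height $y$, and an integer $b$ such that
\begin{equation}\label{eq-stacks}
K_m+L_m\le y,\qquad K_m+\alpha\le y,\qquad \sum_{m=1}^n(K_m+\alpha)\le by.
\end{equation}

\subsection*{Placing the shelves}
We assign heights to the wide parts cyclically, as in McNaughton's wrap-around rule for scheduling \cite{McN}. Put $S_m=\sum_{i\le m}(K_i+\alpha)$, and for $0\le z<y$ let
\[
f_m(z)=mu+e\cdot\#\{z'\in[0,S_m):z'\equiv z \pmod y\}.
\]
Then $0=f_0<f_1<\dots<f_n\le nu+be$. We pack the $m$th stack into the slot whose horizontal section at height $z$ is $[f_{m-1}(z),f_m(z)]$. Write $S_{m-1}=jy+s$ with $j\in\N$ and $0\le s<y$, and put $\xi=(m-1)u+je$.

Suppose first that $r=s+K_m+\alpha$ is at most $y$. The sections of the slot are
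\[
[\xi+e,\xi+v]\ \text{ on }[0,s),\qquad [\xi,\xi+v]\ \text{ on }[s,r),\qquad [\xi,\xi+u]\ \text{ on }[r,y).
\]
Pile narrow shelves over $[\xi+e,\xi+v]$, starting from the floor, until they reach height at least $s$ or run out. They end at a height $z_0<s+\alpha$. Pile all the wide shelves over $[\xi,\xi+v]$, starting at height $\max(z_0,s)$. They end below height $r$. If any narrow shelves remain, then $z_0\ge s$ and no vertical gap has been left. We pile them on top, over $[\xi,\xi+u]$, and they end at height $K_m+L_m\le y$.

Suppose instead that $r=s+K_m+\alpha-y$ is positive. Then $r\le s$ by \eqref{eq-stacks}, and the sections are
\[
[\xi+e,\xi+e+v]\ \text{ on }[0,r),\qquad [\xi+e,\xi+v]\ \text{ on }[r,s),\qquad [\xi,\xi+v]\ \text{ on }[s,y).
\]
Pile on the floor as many of the wide shelves as fit below height $r$. If some remain, their total height is less than $K_m-(r-\alpha)=y-s$, so we can hang them from the ceiling. The narrow shelves go between the two groups, over $[\xi+e,\xi+v]$. This interval lies in all three sections, and there is enough height because $K_m+L_m\le y$.

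\subsection*{Summary}
Subtracting the areas of the stacks from $(nu+be)y$, we obtain the following.

\begin{proposition}\label{prop-stacks}
Stacks satisfying \eqref{eq-stacks} can be packed into a rectangle of width $nu+be$ and height $y$. The wasted area is
\[
u\sum_{m=1}^n(y-K_m-L_m)+e\Big(by-\sum_{m=1}^nK_m\Big).
\]
\end{proposition}

\section{The First Packing Algorithm}\label{s-first}

\subsection*{Setup}
Let $q=q_k$ and $x,y\ge C_1q$, where $C_1\ge20M$ is a sufficiently large constant. We will pack the $x\times y$ rectangle with waste $O((x+y)/q)$. A grid does this if $q=1$, so assume $q\ge2$. We use two strips of stacks. Their shelves come from earlier convergents, which have size about $\sqrt q$ when $\alpha$ is badly approximable.

\subsection*{Packing one strip}
Let $p'/q'$ be a convergent with $q'\le q$, and let $u'$ and $e'$ be the corresponding values of $u$ and $e$. Let $A,B$ be positive integers with $1/3\le A/B\le3$, and consider a strip of height $y$ and width $Ap'+Bq'\alpha\le x$. Its width is $nu'+be'$, where $n=A+B$ and $b\in\{A,B\}$. Put $\tau=by/n-\alpha$. Since $1/4\le b/n\le3/4$ and $y\ge20Mq$, we have
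\[
\tau\ge4Mq\quad\text{and}\quad\tau+2Mq+\alpha\le y.
\]

Lemma \ref{lem-types}(b), applied with $q$, gives two column types with lengths in $[y-2/q,y]$ and with wide entries in $(\tau-2Mq,\tau]$ and $(\tau,\tau+2Mq]$. Give each of the first $n-1$ stacks one of these two types, choosing at each step so that $K_1+\dots+K_m$ stays within $2Mq$ of $m\tau$. Then
\[
\tau^*=n\tau-(K_1+\dots+K_{n-1})
\]
is within $2Mq$ of $\tau$. For the last stack we apply Lemma \ref{lem-types}(b) with $q'$ instead. This gives a type with length in $[y-2/q',y]$ and with $K_n\in(\tau^*-2Mq',\tau^*]$. Now
\[
by-2Mq'<\sum_{m=1}^n(K_m+\alpha)\le by,
\]
and \eqref{eq-stacks} holds. By Proposition \ref{prop-stacks}, the waste in the strip is at most
\begin{equation}\label{eq-strip}
\frac{2nu'}q+\frac{2u'}{q'}+e'(n\alpha+2Mq')\ll\frac xq+(A+B)e'.
\end{equation}

\subsection*{Choosing the two strips}
By Lemma \ref{lem-types}(b), there are $i,j\in\N$ with
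\[
x-2/q\le i+j\alpha\le x,\qquad i=x/2+O(q),\qquad j\alpha=x/2+O(q).
\]
We split the width $i+j\alpha$ exactly into two strips of the above kind. Let $l$ be the largest index in $[1,k]$ with $q_{l-1}q_l\le q$. It exists because $q_0=1$. Then
\begin{equation}\label{eq-errors}
e_{l-1}\le1/q_l\quad\text{and}\quad e_l\le q_l/q.
\end{equation}
The second inequality is clear if $l=k$, and otherwise follows from $q_lq_{l+1}>q$.

By coprimality, and since $q_l\le p_l$, there are integers $A_1,B_1\in[p_l,2p_l)$ and integers $A_2,B_2$ such that
\[
i=A_1p_{l-1}+A_2p_l,\qquad j=B_1q_{l-1}+B_2q_l.
\]
Here $A_1p_{l-1}$ and $B_1q_{l-1}$ are $O(q_{l-1}q_l)=O(q)$. Thus $A_2p_l$ and $B_2q_l\alpha$ are both $x/2+O(q)$, with constants independent of $C_1$. Moreover $p_l/(q_l\alpha)\in[1/2,3/2]$, as $e_l\le1/2$. So, if $C_1$ is large enough, $A_2$ and $B_2$ are positive and $1/3\le A_2/B_2\le3$. We can therefore pack strips of widths
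\[
A_1p_{l-1}+B_1q_{l-1}\alpha\quad\text{and}\quad A_2p_l+B_2q_l\alpha,
\]
and these widths add up to $i+j\alpha$.

\subsection*{Estimating the wasted space}
We have $A_1+B_1\ll q_l$ and $A_2+B_2\le x/q_l$. By \eqref{eq-strip} and \eqref{eq-errors}, each strip wastes $O(x/q)$. The part of the rectangle outside the strips has area at most $2y/q$.

\subsection*{Summary}
We have proved part (a) of the next proposition. We call a rectangle as in part (b) a \emph{band} of thickness $w$.

\begin{proposition}\label{prop-first}
Let $q$ be the denominator of a convergent of $\alpha$.
\begin{enumerate}[(a)]
\item If $x,y\ge C_1q$, the $x\times y$ rectangle can be packed with waste $O((x+y)/q)$.
\item If $w,y\ge C_1q$ and $w$ is the length of a type, the $w\times y$ and $y\times w$ rectangles can be packed with waste $O(w/q)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (b)]
Let $w=i+j\alpha$ be the width. If $y\le(C_1+2M)q$, use (a). Otherwise put $y'=y-C_1q-1$. By Lemma \ref{lem-types}(a), there is an $n\in\N$ with $n\alpha\in(y'-q\alpha,y']$ and $\lceil n\alpha\rceil-n\alpha\le2/q$. Place an $i\times n\alpha$ block of upright tiles next to a $j\alpha\times\lceil n\alpha\rceil$ block of flat tiles. The waste below height $\lceil n\alpha\rceil$ is at most $2w/q$. The rectangle above this height has height between $C_1q$ and $(C_1+2M)q$, and we pack it by (a).
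\end{proof}

\section{The Second Packing Algorithm}\label{s-second}

\subsection*{Setup}
Proposition \ref{prop-first}(a) is weak when the container is much larger than $q$. We now show that such a container can still be packed almost perfectly if $e$ is small and its sides are the lengths of two types with matching proportions.

Fix a convergent $p/q$, with $u,v,e$ as in Section \ref{s-stacks}. Let $(I,J)$ be a row type of length $w$, let $(K,L)$ be a column type of length $h$, and put $\rho=I/w$. Suppose that for some $t$ we have
\begin{equation}\label{eq-H1}
t\ge\max(C_1q,ew),\qquad w\ge256Mt,\qquad C_1q\le h\le2Mw,\qquad |K-\rho h|\le t.
\end{equation}
Suppose also that at least one of the following holds:
\begin{equation}\label{eq-H2}
\rho<\frac12,\qquad h\ge\frac w{4M},\qquad K+\alpha\le\rho h.
\end{equation}
Put $D=32Mt$, so that $w\ge8D$, and note that $\alpha,v\le t$. We cut at most two bands from the $w\times h$ rectangle and fill the rest with identical stacks. The bands are chosen to create the room required by \eqref{eq-stacks}.

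\subsection*{The side band}
If $J\ge D$, let $a=\lfloor(J-D)/u\rfloor$ and $b=\lfloor I/v\rfloor$. If $J<D$, let $a=0$ and $b=\lfloor(w-D)/v\rfloor$. In both cases $(I-bv,J-au)$ is a row type with length in $[D,2D]$. This length will be the thickness of the side band. The remaining width is $au+bv=nu+be$, where $n=a+b\le w/q$.

\subsection*{Estimating \texorpdfstring{$b/n$}{b/n}}
Put $\sigma=b/n$. Since $v\ge u$,
\begin{equation}\label{eq-sigma-upper}
\sigma\le\frac{bv}{au+bv}\le\frac{\rho w}{w-2D}\le\rho+\frac{4D}w.
\end{equation}
If $a\ge1$, then $J\ge D$, and so $bu=bv-be\ge I-v-ew\ge\rho w-2t$. As $nu\le w-D$, it follows that
\begin{equation}\label{eq-sigma-lower}
\sigma\ge\frac{\rho w-2t}{w-D}\ge\rho+\frac{\rho D-4t}w\qquad(a\ge1).
\end{equation}

\subsection*{The top band}
We next choose a band of full width and thickness $z\le2D$, allowing $z=0$. Below it there will remain a column type $(K',L')$ of length $h'=h-z\ge C_1q$ such that
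\begin{equation}\label{eq-goal}
a=0,\quad\text{or}\quad K'=0,\quad\text{or}\quad K'+\alpha\le\sigma h'.
\end{equation}

If $\rho\ge1/2$, take $z=0$ and $(K',L')=(K,L)$. When $a\ge1$, \eqref{eq-sigma-lower} gives $\sigma h\ge\rho h+Dh/(4w)$. If $h\ge w/(4M)$, this is at least $\rho h+2t\ge K+\alpha$. Otherwise $\sigma h\ge\rho h\ge K+\alpha$ by \eqref{eq-H2}.

If $\rho<1/2$, then $J\ge4D$ and $a\ge1$. We may assume $h>3D$, since otherwise the whole rectangle is a band of thickness $h$ and can be packed with waste $O(t/q)$. Remove tiles from the column type $(K,L)$ one at a time, wide tiles first, until the removed height $z$ lies in $[D,2D]$. Let $(K',L')$ be what remains. If $K'\ne0$, then $K'=K-z$, and so
\[
K'+\alpha\le\rho h'+2t-(1-\rho)z\le\rho h'+2t-\frac D2\le\rho h'-8Mt\le\sigma h'.
\]
The last step uses \eqref{eq-sigma-lower} and $h'\le2Mw$. Thus \eqref{eq-goal} holds in all cases.

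\subsection*{Estimating the wasted space}
Pack the top band, and the side band of height $h'$ below it, by Proposition \ref{prop-first}(b). They waste $O(t/q)$. The remaining $(nu+be)\times h'$ rectangle holds $n$ stacks of type $(K',L')$. Indeed, if $a=0$ or $K'=0$ they simply stand side by side, and otherwise \eqref{eq-goal} implies \eqref{eq-stacks}. The waste here is $en(\sigma h'-K')$. Since $K'\ge\rho h-t-2D$, inequality \eqref{eq-sigma-upper} gives $\sigma h'-K'\ll t$.

\subsection*{Summary}
Recalling that $n\le w/q$, we have proved the following.

\begin{proposition}\label{prop-second}
Under \eqref{eq-H1} and \eqref{eq-H2}, the $w\times h$ rectangle can be packed with waste $O((1+ew)t/q)$.
\end{proposition}

\section{Proof of Theorem \ref{thm-pallet}}\label{s-pallet}

We may assume that $x$ and $y$ are large in terms of $M$. The \emph{row polygon} is the convex hull of the row types of length at most $x$, and the \emph{column polygon} is the convex hull of the column types of length at most $y$. For now we list the flat entry first. Let $w(\rho)$ and $h(\rho)$ be the largest multipliers that keep the vector $(\rho,1-\rho)$ in these two polygons. Then $w(\rho)=\ell_x(\rho)$ and $h(\rho)=\ell_y(1-\rho)$, so we must show that
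\[
\alpha N_\alpha(x,y)=\max_\rho w(\rho)h(\rho)+O(1).
\]
Using the types with one zero entry, we see that $x-\alpha\le w(\rho)\le x$ and $y-\alpha\le h(\rho)\le y$. The functions $1/w$ and $1/h$ are convex and piecewise affine. Their break points, together with $0$ and $1$, are the directions of the nonzero vertices of the polygons.

\subsection*{The upper bound}
Constraints from row and column types are the basis of Isermann's linear programming bound (see \cite{LA}). We combine the two directions by the rescaling argument of Fekete and Schepers \cite{FS}.

Take a packing by $N$ tiles of which $\rho N$ are flat. The edges of the two polygons met in direction $\rho$ give inequalities
\[
\beta I+\gamma J\le w(\rho),\qquad\beta'K+\gamma'L\le h(\rho),
\]
valid on the row and column polygon respectively, with $\rho\beta+(1-\rho)\gamma=\rho\beta'+(1-\rho)\gamma'=1$. The coefficients are nonnegative, since each polygon contains its projections to the axes. Testing on types with one zero entry shows that all four are at most $1+O(1/x)$.

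Let $f(s)$ be the maximum of $\beta I+\gamma J$ over row types of length at most $s$, and define $g(s)$ in the same way for column types. These functions are nondecreasing, and
\[
f(s+\alpha)\ge f(s)+\beta\alpha,\quad f(s+1)\ge f(s)+\gamma,\quad g(s+1)\ge g(s)+\beta',\quad g(s+\alpha)\ge g(s)+\gamma'\alpha.
\]
Replace each tile $[s_1,s_2]\times[z_1,z_2]$ by $[f(s_1),f(s_2)]\times[g(z_1),g(z_2)]$. The new rectangles have disjoint interiors and lie in $[0,w(\rho)]\times[0,h(\rho)]$. Hence
\[
\alpha N\big(\rho\beta\beta'+(1-\rho)\gamma\gamma'\big)\le w(\rho)h(\rho).
\]
The expression in brackets equals $1-\eta$, where
\[
\eta=\rho(1-\rho)(\beta-\gamma)(\gamma'-\beta')=(\beta-1)(\gamma'-1)=(\gamma-1)(\beta'-1).
\]
If $\eta>0$, then one of the last two products has both factors positive, and so $\eta\ll x^{-2}$. Since $\alpha N\le xy$, we conclude that $\alpha N\le w(\rho)h(\rho)+O(1)$.

\subsection*{Choosing the types}
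On an interval where $1/w$ and $1/h$ are both affine, $\log(wh)$ is convex. So $wh$ attains its maximum at some $\rho_0$ which is the direction of a vertex of one of the polygons. After turning the container through a right angle if necessary, we may assume that this is the column polygon.

Put $C_2=1024MC_1$, and let $p/q$ be the last convergent with $q\le x/C_2$. Then
\begin{equation}\label{eq-e}
ex\le C_2.
\end{equation}
From now on we list the wide entry first, replacing $\rho$ by $1-\rho$ if necessary. Write $w_0=w(\rho_0)$ and $h_0=h(\rho_0)$. Then $Q=(\rho_0h_0,(1-\rho_0)h_0)$ is a column type.

Lemma \ref{lem-types}(b), with $\tau=x/4$ and with $\tau=x$, gives row types with lengths in $[x-2/q,x]$ on both sides of the direction $1/2$. The same holds for columns. Therefore
\begin{equation}\label{eq-half}
w(1/2)\ge x-2/q,\qquad h(1/2)\ge y-2/q.
\end{equation}
Since $w_0y\ge w_0h_0\ge w(1/2)h(1/2)$, it follows that $x-w_0\ll1/q$.

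Let $P_1,P_2$ be the endpoints of the edge of the row polygon met in direction $\rho_0$. They are row types, with lengths $w_1,w_2$ and directions $\rho_1,\rho_2$, say. Write $\rho_0=\lambda_1\rho_1+\lambda_2\rho_2$ with $\lambda_1+\lambda_2=1$, numbering so that $\lambda_1\ge1/2$. If $\rho_0$ is itself the direction of a vertex, take $P_1=P_2$ to be this vertex and $\lambda_2=0$. As $1/w_0=\lambda_1/w_1+\lambda_2/w_2$, we have
\begin{equation}\label{eq-mean}
\lambda_1w_1+\lambda_2w_2\ge w_0,\qquad\text{and hence}\qquad x-w_1\le2(x-w_0)\ll1/q.
\end{equation}

\subsection*{Estimating \texorpdfstring{$\rho_1$ and $\rho_2$}{rho1 and rho2}}
We claim that there is a constant $0<c\le1/(2C_2)$ such that
\begin{equation}\label{eq-c}
\min(\rho_1,\rho_2)\le1-c\qquad\text{whenever }\lambda_2>0.
\end{equation}
Suppose not. Rename the two vertices $P,P'$, with lengths $w,w'$, so that their directions satisfy $1-c<\rho<\rho_0<\rho'$. The linear form $F(I,J)=uI+vJ$ takes values in $\alpha\Z$ on row types. The row type $P^-=P+(-v,u)$ has length $w-e\le x$, has direction smaller than $\rho$, and satisfies $F(P^-)=F(P)$. If $F(P')\ge F(P)$, then $P$ would lie in the convex hull of $0$, $P^-$ and $P'$, which is impossible for a vertex. So $F(P')\le F(P)-\alpha$, and \eqref{eq-e} gives
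\[
uw'\le F(P')\le uw+e(1-\rho)w-\alpha\le uw-\tfrac12.
\]
Thus $w-w'\gg1/q$. The function $1/w(\cdot)$ is therefore increasing on $[\rho,\rho']$ with slope $\gg1/(cqx^2)$.

On the other hand, $1/h(\cdot)$ is convex and at least $1/y$, and by \eqref{eq-half} its value at $1/2$ is $1/y+O(1/(qx^2))$. Its slope on $[3/4,1]$ is therefore at least $-O(1/(qx^2))$. These implied constants do not depend on $c$, and both functions are $\asymp1/x$. So if $c$ is small enough, their product is strictly increasing on $[\rho,\rho']$. This contradicts the choice of $\rho_0$ and proves \eqref{eq-c}.

\subsection*{Packing the container}
Put $t=C_1q+16M/c$, so that $t\ll q$. By \eqref{eq-e} and the choice of $C_2$, we have $t\ge ew_i$ and $w_i\ge x/2\ge256Mt$. Each application of Proposition \ref{prop-second} below therefore wastes $O(1)$.

Suppose first that $\lambda_2h_0\le t$. Apply Proposition \ref{prop-second} to $P_1$ and $Q$. Its hypotheses hold because $|\rho_0-\rho_1|h_0\le t$ and $x/(4M)\le h_0\le Mx$. By \eqref{eq-mean}, the rectangle we have packed has area
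\[
w_1h_0\ge(\lambda_1w_1+\lambda_2w_2)h_0-\lambda_2h_0(x-w_1)\ge w_0h_0-O(1).
\]

Now suppose that $\lambda_2h_0>t$. We round the decomposition
\begin{equation}\label{eq-split}
Q=\lambda_1h_0(\rho_1,1-\rho_1)+\lambda_2h_0(\rho_2,1-\rho_2)
\end{equation}
to a sum of two column types. Round both entries of the second summand down to get a column type $(K_2,L_2)$. Then $\rho_2L_2-(1-\rho_2)K_2\ge-\alpha$. If $\rho_2\ge1/2$, we make one of two adjustments.
\begin{itemize}
\item If $\rho_2\le1-c$, remove wide tiles so that $K_2$ decreases by between $2\alpha/c$ and $3\alpha/c$. This is possible since $K_2\ge t/2-\alpha$.
\item If $\rho_2>1-c$, add narrow tiles so that $L_2$ increases by between $4\alpha$ and $5\alpha$. By \eqref{eq-c}, the narrow entry of the first summand is then at least $ch_0/2\ge5\alpha$.
\end{itemize}
After either adjustment $\rho_2L_2-(1-\rho_2)K_2\ge\alpha$, which says that $K_2+\alpha\le\rho_2(K_2+L_2)$.

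In every case $(K_1,L_1)=Q-(K_2,L_2)$ is a column type, and each entry of $(K_i,L_i)$ is within $4M/c$ of the corresponding entry in \eqref{eq-split}. So the lengths $h_i=K_i+L_i$ satisfy
\[
h_1+h_2=h_0,\qquad h_1\ge\frac x{4M},\qquad h_2\ge C_1q,\qquad |K_i-\rho_ih_i|\le t.
\]
Thus \eqref{eq-H1} and \eqref{eq-H2} hold for $P_i$ and $(K_i,L_i)$, for both $i=1$ and $i=2$. Pack the two $w_i\times h_i$ rectangles by Proposition \ref{prop-second}, and put one on top of the other. Since $|w_1-w_2|\le\alpha$, their total area is
\[
w_1h_1+w_2h_2=(\lambda_1w_1+\lambda_2w_2)h_0+O(1)\ge w_0h_0-O(1).
\]
In both cases $\alpha N_\alpha(x,y)\ge w_0h_0-O(1)$, which completes the proof. \qed

\section{Proof of Theorem \ref{thm-main}}\label{s-main}

In this section $M=\alpha$, and tiles may lie at any angle. Let $d(x)$ be the distance from $x$ to the set $\N+\alpha\N$. We first show that, for large $x$, the waste $W$ of any packing of $S(x)$ satisfies
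\begin{equation}\label{eq-lower}
W+W^2\gg x\,d(x).
\end{equation}
This is a version for rectangles of the theorem of Roth and Vaughan \cite{RV}. We follow their plan: small waste forces small angles, and a chain of almost parallel tiles has almost the length of a type.

\subsection*{Estimating the angles}
By a \emph{piece} we mean a tile or the closure of the exterior of $S(x)$. Each tile has a pair of sides making an angle $\theta\in(-\pi/4,\pi/4]$ with the horizontal. We call these its top and bottom, and we call $\theta$ its \emph{tilt}. The exterior has tilt $0$. Let $\delta(T,T')$ be the distance between the tilts of two pieces modulo $\pi/2$. For squares, the next lemma is the fundamental lemma of \cite{RV}; see also \cite{BuiGood}.

\begin{lemma}\label{lem-angle}
Let $x>4$. If $z\in S(x)$ is within distance $1$ of both $T$ and $T'$, then the waste in the disc of radius $2$ about $z$ is $\gg\delta(T,T')$.
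\end{lemma}

\begin{proof}
Otherwise there is a sequence of examples, translated so that $z=0$, in which the angles $\delta_n$ and the wastes $\omega_n$ in the disc satisfy $\delta_n>n\omega_n$. In particular $\omega_n\to0$. Boundedly many tiles meet the disc, and within the disc the exterior is a union of at most two half-planes. After passing to a subsequence, the pieces converge to pieces that have disjoint interiors and cover the disc.

Join interior points of the limits of $T$ and $T'$ by a segment in the open disc that avoids all corners and is parallel to no side. At each of the finitely many points where it passes from one piece to another, exactly two pieces meet, along a straight edge. Fix a small disc around such a point. For large $n$ it meets only the two corresponding pieces, and these are bounded there by non-crossing chords close to a diameter. The area between the chords is wasted, and is at least a constant, independent of $n$, times the angle between them. Summing over the points shows that $\delta_n\le C\omega_n$ with $C$ independent of $n$, a contradiction.
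\end{proof}

\subsection*{Following a row}
From each point $(0,z)$ of the left wall we draw a path. It moves horizontally to the right until it reaches a piece; we call this a \emph{free segment}, and it may have length zero. If it has reached the left side of a tile, it crosses the tile parallel to the top and then begins a new free segment. If it has reached the top or bottom of a tile, it is \emph{stopped}. Otherwise it ends on the right wall. We discard the finitely many paths that meet a corner.

Crossing a tile translates its left side onto its right side, so it preserves vertical measure. A path can also be traced backwards uniquely. Thus integrating a sum over the free segments of a path with respect to $z$ is the same as integrating over all the free segments with respect to their heights.

Let $G(z)$ be the total length of the free segments of the path. Let $V(z)$ be the sum of $\delta(T,T')$ over its free segments of length at most $1$, where $T$ and $T'$ are the pieces at the two ends. Free segments are disjoint and lie in the wasted region, so $\int G\le W$. The short free segments joining a given pair of pieces have heights in a set of measure $O(1)$. The discs that Lemma \ref{lem-angle} supplies for these pairs have bounded overlap, so $\int V\ll W$. Hence there are a constant $C$ and a set of \emph{good} $z$, of measure at least $x/2$, on which
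\[
G(z),\,V(z)\le\Theta:=CW/x.
\]

As $d(x)\le1$, in proving \eqref{eq-lower} we may assume that $W\le c_1\sqrt x$ for a small constant $c_1$. Then $\Theta\le1/10$. All free segments of a good path are short, so every piece that it meets has tilt at most $\Theta$ in absolute value.

Consider the good paths that are stopped on a given side of a tile $T'$ just after leaving a given piece $T$. Suppose that they have measure $\mu>0$. The length of their last free segment is an affine function of its height, with slope at least $\cot\Theta-\tan\Theta\ge1/(2\Theta)$ in absolute value. These segments therefore sweep out a wasted area of at least $\mu^2/(4\Theta)$. There are $O(x^2)$ choices of $T$, $T'$ and the side, and the swept regions are disjoint. By the Cauchy--Schwarz inequality, the stopped good paths have measure
\[
\ll x\sqrt{\Theta W}\ll W\sqrt x.
\]
This is less than $x/2$ if $c_1$ is small, so some good path reaches the right wall.

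Suppose this path crosses tiles of tilts $\theta_i$ along lengths $s_i\in\{1,\alpha\}$. Then $x=G(z)+\sum s_i\cos\theta_i$. In particular $\sum s_i\le2x$, and
\[
d(x)\le\Big|x-\sum s_i\Big|\le\Theta+x\Theta^2\ll\frac{W+W^2}x.
\]
This proves \eqref{eq-lower}.

\subsection*{Estimating the wasted space}
If $\alpha=p/q$ is rational, then $d(x)\ge1/(2q)$ whenever $qx\in\Z+\frac12$. So $W_\alpha$ is unbounded by \eqref{eq-lower}. From now on let $\alpha$ be irrational.

If $C_1q_k\le x<C_1q_{k+1}$, then Proposition \ref{prop-first}(a) gives
\begin{equation}\label{eq-final-upper}
W_\alpha(x)\ll q_{k+1}/q_k\ll a_{k+1}.
\end{equation}
In the other direction, for large $k$ choose $x_k$ with
\[
q_kx_k\in\Z+\tfrac12,\qquad\frac1{8e_k}\le x_k\le\frac1{8e_k}+1.
\]
If $i,j\in\N$ and $i+j\alpha\le x_k+1$, then $je_k\le1/4$. So $i+j\alpha$ is within $1/(4q_k)$ of a multiple of $1/q_k$. Hence $d(x_k)\ge1/(4q_k)$. Since $x_k\asymp q_{k+1}$, inequality \eqref{eq-lower} gives
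\begin{equation}\label{eq-final-lower}
W_\alpha(x_k)\gg\sqrt{a_{k+1}}.
\end{equation}
Part (i) follows from \eqref{eq-final-upper} and \eqref{eq-final-lower}.

For (ii) we use the metric theory of continued fractions \cite{Khinchin}. For almost every $\alpha$, we have $a_{k+1}\le k^{1+\varepsilon}$ for all large $k$, we have $a_{k+1}\ge k$ infinitely often, and $\log q_k\asymp k$. The two assertions now follow from \eqref{eq-final-upper} and \eqref{eq-final-lower}. Finally, if $\alpha$ is algebraic, then Roth's theorem \cite{Roth} gives $a_{k+1}\ll_{\alpha,\varepsilon}q_k^\varepsilon$, and (iii) follows from \eqref{eq-final-upper}. \qed

\end{document}
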